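# Thermal and Moduli Deformed de Sitter Instantons beyond Minisuperspace

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the Kounnas–Partouche instanton, which describes tunnelling in a closed universe with radiation, moduli and a cosmological constant, to inhomogeneous fluctuations. Throughout the first order domain, and for every multi-instanton, the quadratic action of all physical inhomogeneous modes is positive. This holds for any mixture of fluids whose harmonic mean squared sound speed exceeds 1/5, and the constant is optimal. It follows that no inhomogeneous instanton branches off the family.

We then replace the cosmological constant by a scalar field with a potential, which leads to "wineglass" wormholes. For a modulus of charge $q$, assume that its energy dominates the kinetic energy of the scalar and that $qV>-2$. Each harmonic then has at most one negative mode per turning point of the scalar, and none under a further slow roll condition. A Jeans criterion covers the cases with radiation.

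## 1. Introduction

An inflationary universe may have started with a quantum transition [1]. Such events are usually described by Euclidean solutions with the symmetry of a three-sphere, and their probability is estimated from the action of the scale factor alone. The estimate is meaningful only if the modes that were frozen do not destabilize the solution.

Kounnas and Partouche [2] solved the minisuperspace problem for de Sitter space deformed by radiation and moving moduli. Inside a domain of the two deformation parameters, they found an instanton joining a big bang branch to an inflationary one. On the boundary of the domain it becomes an Einstein static universe.

Fluctuations have been studied in limits of this family. The static universe with one fluid has no inhomogeneous Jeans instability if $c^2>1/5$ [3]. Perturbations of radiation instantons are discussed in [4]. For a modulus alone, which is the axion–de Sitter wormhole, stability was inferred in [5] by plotting the coefficients of the quadratic action, and one-loop effects were studied in [6]. Asymptotically flat axion wormholes are treated in [7].

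Less is known when a scalar moves in a potential. The scale factor can then pass through a minimum, the stem, and reach a maximum, the rim, where an expanding universe is born [8–11]. The stability of these wineglass wormholes is stated as an open problem in [10, 13]. The analyses [12, 13] use a probe field on a fixed geometry, and the study of axion–dilaton wormholes in [14] is numerical. A known obstacle is that the kinetic term of the fluctuations can change sign [15].

We first prove positivity for the whole family of [2], with radiation and moduli present together (Theorem 1), and deduce a non-linear rigidity statement. We then include a potential, keeping all metric and matter fluctuations (Theorems 2 and 3). The method is the same throughout. We find canonical variables in which the kinetic term has the right sign, and bound the action from below by choosing trial momenta. The homogeneous sector is not addressed.

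## 2. Cosmological models beyond minisuperspace

We set $8\pi G=1$ and write the Euclidean background as
$$ds^2=a^2(\eta)\,(d\eta^2+d\Omega_3^2),\qquad \mathcal H=a'/a .$$

The matter consists of isentropic, irrotational perfect fluids. Fluid $A$ is described by a closed one-form $\alpha_A=d\psi_A$ and a pressure $p_A(|\alpha_A|)$. Its conserved current is $j_A=\partial p_A/\partial\alpha_A$, and its stress tensor is $p_Ag-j_A\otimes\alpha_A$. We assume $c_A^2=dp_A/d\rho_A>0$.

- The thermal bath, taken in local equilibrium, has $p\propto|\alpha|^4$ and $c^2=1/3$.
- A modulus $\chi=i\psi$ has $p=|\alpha|^2/2$ and $c^2=1$. After a rotation only one modulus moves. The others decouple at quadratic order as free fields with positive action.

We also allow a real scalar $\phi$ with potential $V(\phi)$. The model of [2] has no $\phi$ and a constant $V>0$. Define
$$m_A=\tfrac12a^2(\rho_A+p_A)>0,\qquad m=\sum_Am_A,\qquad J=\sum_A\frac{m_A}{c_A^2},$$
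$$z=\frac{\phi'}{\sqrt2},\qquad n=z^2,\qquad \mu=m-n .$$
With $\rho=\sum\rho_A$, the background equations are
$$
\begin{aligned}
3(1-\mathcal H^2)&=a^2(\rho+V)-n, & \mathcal H'&=\mathcal H^2-1+\mu,\\
m_A'&=-(1+3c_A^2)\mathcal Hm_A, & z'+2\mathcal Hz&=a^2V_\phi/\sqrt2 .
\end{aligned}\tag{2.1}
$$

We expand perturbations in harmonics on $S^3$ and put
$$k^2=\ell(\ell+2),\qquad L=k^2-3 ,$$
so that $L=0,5,12,\dots$ for $\ell=1,2,3,\dots$. A tensor mode has action proportional to $\int a^2(h_T'^2+k^2h_T^2)\,d\eta$, which is positive. The matter has no vector modes, so the momentum constraint leaves no local vector degree of freedom. Only scalar modes remain.

Take the gauge $ds^2=a^2[(1+2\Phi)d\eta^2+(1-2\Phi)d\Omega_3^2]$, and let $\delta_A=\delta|j_A|/|j_A|$ and $u_A=\delta\psi_A/\psi_A'$. The standard linearized equations [16] continue to
$$
\begin{aligned}
&\delta_A'=3\Phi'+k^2u_A,\qquad u_A'+(1-3c_A^2)\mathcal Hu_A=c_A^2\delta_A+\Phi,\\
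&\delta\phi''+2\mathcal H\delta\phi'-(k^2+a^2V_{\phi\phi})\delta\phi=4\phi'\Phi'+2a^2V_\phi\Phi,\\
&\Phi'+\mathcal H\Phi=\tfrac12\phi'\delta\phi-\sum m_Au_A,\\
&L\Phi=-\sum m_A(\delta_A+3\mathcal Hu_A)+\tfrac12\left[\phi'\delta\phi'+(\mathcal H\phi'-\phi'')\delta\phi-\phi'^2\Phi\right].
\end{aligned}\tag{2.2}
$$
Introduce
$$Y=a\Phi,\quad P_A=au_A,\quad Q_A=am_A(\delta_A+3\mathcal Hu_A),\quad f=\frac{a\,\delta\phi}{\sqrt2},\quad \Pi=f'-zY,$$
together with $W=\sum m_AP_A$, $Q=\sum Q_A$ and $Q_0=z'f-z\Pi$. Using (2.1), the system becomes
$$
\begin{aligned}
P_A'&=c_A^2Q_A/m_A+Y, & Q_A'&=m_A\left[(L+3\mu)P_A-3W+3zf\right],\\
f'&=\Pi+zY, & \Pi'&=\mathcal Mf-3zW+z'Y,
\end{aligned}\tag{2.3}
$$
with $LY=-(Q+Q_0)$ and
$$\mathcal M=k^2-1+m+2n+2\mathcal H^2+a^2V_{\phi\phi}.$$
Differentiating the last equation of (2.1) gives the identity
$$z''=(\mathcal M-N)z,\qquad N\equiv L+3m. \tag{2.4}$$

Up to the factor $i$ of the continuation, the symplectic form of gravity and matter in this gauge is
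$$-6a^2(\Phi'+\mathcal H\Phi)\wedge\Phi+2a^2\sum m_Au_A\wedge(\delta_A-3\Phi)+a^2(\delta\phi'-4\phi'\Phi)\wedge\delta\phi .$$
By the momentum constraint it equals $2\sum P_A\wedge Q_A+2\Pi\wedge f$. This form and the flow (2.3) determine the reduced quadratic Lagrangian up to a total derivative:
$$
\begin{aligned}
\mathcal L={}&2\Pi f'+2\sum P_AQ_A'-\Pi^2+\mathcal Mf^2-6zfW+3n\sum m_AP_A^2-M\\
&+\sum\frac{c_A^2Q_A^2}{m_A}-\frac{(Q+Q_0)^2}{L},
\end{aligned}\tag{2.5}
$$
$$M=L\sum m_AP_A^2+3\sum_{A<B}m_Am_B(P_A-P_B)^2 .$$

For $\ell=1$ the same gauge can be reached on any interval by solving ordinary differential equations. A residual gauge freedom then shifts all the $P_A$ and $f/z$ equally. The last term of (2.5) is replaced by the constraint $Q+Q_0=0$.

The true momenta are $i$ times ours. Their Gaussian integral therefore converges when $\mathcal L$ is strictly concave in them, and it yields the action
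$$I=\int d\eta\ \max_{\text{momenta}}\mathcal L . \tag{2.6}$$
Negative modes will mean negative directions of $I$, in variables for which we have proved concavity. **Any trial value of the momenta gives a lower bound on $I$.**

On a solution, $\mathcal L$ is the derivative of the product of coordinates and momenta, so $I$ vanishes on periodic solutions. Positivity of $I$ thus excludes zero modes, a conclusion that does not depend on the choice of variables.

## 3. Thermal and moduli deformed de Sitter instanton

In this section there is no scalar $\phi$. The instanton of [2] runs between two radii $a_\pm$ where $\mathcal H=0$. Repeated reflection gives the multi-instantons, and periodic solutions on $S^1\times S^3$.

**Theorem 1.** *Consider a solution of (2.1) on an interval at whose ends $\mathcal H=0$. If $J<5m$ throughout, then $I>0$ for every non-zero physical perturbation with $\ell\ge1$, whatever its boundary values.*

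Radiation and moduli have $J\le3m$. The theorem therefore covers the whole first order domain of [2], including its critical curve.

*The case $\ell\ge2$*

Since $M>0$, the Lagrangian is strictly concave in the $P_A$. Take the same trial value $P_A=-\mathcal HQ/(Lm)$ for all fluids. Then $M=\mathcal H^2Q^2/(Lm)$, and (2.5) becomes
$$-\Big(\frac{\mathcal HQ^2}{Lm}\Big)'+\sum\frac{c_A^2Q_A^2}{m_A}+\frac{Q^2}{L}\left[\Big(\frac{\mathcal H}{m}\Big)'-\frac{\mathcal H^2}{m}-1\right].$$
By (2.1) the bracket equals $[(1+3\bar c^2)\mathcal H^2-1]/m$, where $\bar c^2=\sum m_Ac_A^2/m$. It is thus at least $-1/m$. The boundary term vanishes, and Cauchy–Schwarz gives $Q^2\le J\sum c_A^2Q_A^2/m_A$. Hence
$$I\ge\int d\eta\,\Big(1-\frac{J}{Lm}\Big)\sum_A\frac{c_A^2Q_A^2}{m_A}. \tag{3.1}$$
This is positive because $L\ge5$. For the model of [2], the prefactor is at least $2/5$, uniformly in the parameters.

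*The case $\ell=1$*

Now $Q=0$, and the physical momenta are the differences $P_A-P_B$. The form $M$ is positive in these. The trial value $P_A=0$ gives $I\ge\int\sum c_A^2Q_A^2/m_A$, which completes the proof. ∎

The theorem has the following features.

- **The constant is optimal.** Take one fluid with constant $c^2<1/5$. In the static solution $m=1$, and a constant quadrupole has Lagrangian $(c^2-\frac15)Q^2<0$ after the momentum is eliminated. This negative mode persists for nearby instantons, on which $m$ is uniformly close to 1.
- **No inhomogeneous Floquet multiplier has modulus one.** If a solution reproduced itself up to a phase after one period, the actions of its real and imaginary parts would sum to zero. Positivity then forces the coordinates to vanish, and the momenta vanish by (2.3).

### 3.1 Nearby non-linear solutions

Let $U_0=(g_0,\alpha_A)$ be one of the periodic solutions of Theorem 1. An instanton that can be continued to real time at both ends doubles to a solution on $S^1\times S^3$ with a reflection symmetry. Under the reflection $g$ is even and the $\alpha_A$ are odd.

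**Corollary.** *Every reflection symmetric solution of the full Euclidean equations that is sufficiently close to $U_0$ in the $C^\infty$ topology is $SO(4)$ invariant, up to a diffeomorphism.*

*Proof.* First, any periodic, reflection symmetric solution of the linearized equations with no $SO(4)$ invariant part is generated by a periodic vector field.

- For scalar modes with $\ell\ge2$ and for tensor modes, this follows from Theorem 1, since the gauge is fixed algebraically.
- For $\ell=1$, set one $u_A$ and the spatial metric perturbation to zero, again algebraically. Theorem 1 makes all $u_A$ and $\delta_A$ vanish. The Euler and continuity equations then remove the lapse and shift perturbations.
- Vector modes are removed by the momentum constraint, except for a shift along a Killing field of $S^3$. Its coefficient is odd in $\eta$, and so is the derivative of a periodic function.

Now suppose that non-invariant solutions $U_j$ converge to $U_0$. By the slice theorem [17], diffeomorphisms near the identity that commute with the reflection put them in the gauge $\mathrm{div}_{g_0}g_j=0$. Choose a generator $K_j$ of $SO(4)$ whose Lie derivative $w_j$ of $U_j$ is non-zero. Then $w_j$ solves the equations linearized at $U_j$, satisfies the same gauge condition, and has zero $SO(4)$ average.

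This linear system has injective principal symbol. For the metric, $h\xi=0$ and $|\xi|^2h+\xi\otimes\xi\,\mathrm{tr}\,h=0$ imply $h=0$. For a fluid moving along the unit vector $\hat e$, the relevant factor is $|\xi|^2+(c^{-2}-1)(\xi\cdot\hat e)^2$, which is positive.

After normalization, elliptic estimates give a subsequence of the $w_j$ with a non-zero limit $w$, which solves the equations linearized at $U_0$. By the first step, each harmonic of $w$ is pure gauge. The gauge condition makes its generator a Killing field of $g_0$, and these fields also preserve the $\alpha_A$. Hence $w=0$, a contradiction. ∎

## 4. Deformation by a scalar potential

We now include a non-constant $\phi$. Its *turning points* are the zeros of $z$. They are simple, because $\phi'=V_\phi=0$ at one point would make $\phi$ constant. A wineglass with $\phi$ monotonic on each half has a single turning point, at the rim.

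Perturbations are taken to be compactly supported or periodic. We also allow a half wormhole ending at a rim, where $\mathcal H=z=0$ and $\delta\phi$ is held fixed.

The Lagrangian (2.5) is no longer concave when $n$ is large. We use two changes of variables to repair this, both derived in the Appendix.

### 4.1 Wormholes supported by a modulus

Let the only fluid be a modulus, or axion, with $\rho=q^2/a^6$ and $q>0$. Then $m=q^2/a^4$, and (2.1) gives
$$\mu+3h=3-a^2V,\qquad h\equiv\mathcal H^2. \tag{4.1}$$
Use as coordinates $\hat f=f-zP$ and $Z=Q+Q_0$, with momenta $\hat\Pi=\Pi-z'P$ and $P$. Dropping the hats, we have
$$\mathcal L=2\Pi f'+2P(Z'+Lzf)-\Pi^2-L\mu P^2+\mathcal Mf^2+\frac{(Z-Q_0)^2}{m}-\frac{Z^2}{L}, \tag{4.2}$$
still with $Q_0=z'f-z\Pi$. The part quadratic in the momenta is $-\mu(\Pi^2/m+LP^2)$. So $\mathcal L$ is strictly concave exactly when $\mu>0$, that is, when the energy of the modulus exceeds the kinetic energy of $\phi$.

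**Theorem 2.** *Assume $\mu>0$ and $qV>-2$ along the solution.*

*(a) For every $\ell\ge1$, $I>0$ on non-zero perturbations for which $f$ vanishes at the turning points. Each harmonic thus has at most as many negative or zero modes as there are interior turning points. A half wineglass with monotonic $\phi$ has none.*

*(b) Assume also that $qV<2$ and $a^2V_{\phi\phi}\ge-1$ along the solution. Suppose each turning point lies in an interval on which $a^2|V_\phi|\le\frac12$ and at whose ends $V_\phi=0$. Then $I>0$ for all non-zero perturbations with $\ell\ge1$.*

For a wineglass, the interval in (b) is the part of the solution beyond the top of the potential barrier. Part (a) has no condition on the slope or curvature of $V$, and neither part bounds the field excursion.

*Trial momenta for $\ell\ge2$*

Let $\varepsilon=\max(0,m-4)/8$, and choose
$$\Pi=rf+\frac{\varepsilon Z}{z},\qquad P=\frac{\varepsilon f}{z}-\frac{\mathcal HZ}{4L}. \tag{4.3}$$
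We take $r=z'/z$, as in the classical node argument for bounces [18]. The exception is on the intervals of (b), where we take $r=-2\mathcal H$. The two choices agree where $V_\phi=0$.

Define $v=z'-zr$ and $\vartheta=\mathcal M-r'-r^2-N$. By (2.1) and (2.4),
$$(v,\vartheta)=(0,0)\ \text{ for } r=z'/z,\qquad (v,\vartheta)=\Big(\frac{a^2V_\phi}{\sqrt2},\,a^2V_{\phi\phi}\Big)\ \text{ for } r=-2\mathcal H .$$
In the second case $v^2\le1/8$ and $\vartheta\ge-1$.

Where $m\ge4$ we have $a^2\le q/2$, so $a^2V>-1$. Then (4.1) gives
$$\mu+3h<4,\qquad n>m-4=8\varepsilon . \tag{4.4}$$
In particular $\varepsilon/z$ is regular. Substituting (4.3) in (4.2), with $Q_0=vf-\varepsilon Z$, we find
$$\mathcal L=\Big(rf^2+\frac{2\varepsilon fZ}{z}-\frac{\mathcal HZ^2}{4L}\Big)'+Af^2+2BfZ+CZ^2, \tag{4.5}$$
where
$$
\begin{aligned}
A&=m(3+Lb)+\vartheta+\frac{v^2}{m}, & b&=\frac{1+2\varepsilon}{m}-\frac{\mu\varepsilon^2}{mn},\\
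B&=\frac{\mathcal HD}{z}-\frac{v(n-\mu\varepsilon)}{mn}, & D&=4m\frac{d\varepsilon}{dm}-\frac{n-\mu\varepsilon}{4},\\
C&=b+\frac1L\Big[-\frac54+\frac\mu4+\frac{h(4-\mu)}{16}\Big].
\end{aligned}
$$
The total derivative integrates to zero. In case (a), this uses $rf^2\to0$ at the turning points. It remains to show that the quadratic form in (4.5) is positive definite.

*The case $m>4$*

Put $t=\mu/4\in(0,1)$ and
$$\gamma=\frac{11t}{16}+\frac{h(1-t)}4 .$$
Since $\varepsilon\le n/8\le m/8$, we have $b\ge\frac14-\frac t{16}\ge\frac3{16}$. By (4.4), $3h/4\le1-t$, so $\gamma\le\frac{11t}{16}+\frac{(1-t)^2}3\le\frac{11}{16}<5b$. Also $LC\ge(L-5)b+\gamma$. Together these give
$$A\ge\frac{63m}{16}+\vartheta,\qquad C\ge\frac\gamma5 .$$

Next,
$$0<D=\frac m4+\frac{\mu(m+4)}{32}\le\frac{m(1+t)}4,\qquad n\ge m(1-t).$$
Using $1-t\ge3h/4$ again,
$$(1-t)\gamma\ge h\Big[\frac{33t}{64}+\frac{(1-t)^2}4\Big]\ge\frac{h(1+t)^2}8 .$$
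It follows that $hD^2/n\le m\gamma/2$. Since $0\le\mu\varepsilon\le n/2$, we obtain
$$|B|\le\sqrt{m\gamma/2}+|v|/m .$$

If $v=\vartheta=0$, then $AC\ge\frac{63}{80}m\gamma>B^2$, as required.

On the intervals of (b), $A\ge59m/16$. Moreover $a^2V<1$, so $4t+3h>2$ by (4.1), and
$$\gamma\ge\frac{11t}{16}+\frac{(1-t)(1-2t)}6\ge\frac16 .$$
Therefore
$$\sqrt{AC}-\sqrt{m\gamma/2}\ge0.15\sqrt{m\gamma}>0.12>\frac1{8\sqrt2}\ge\frac{|v|}m ,$$
and again $AC>B^2$.

*The case $m\le4$*

Here $\varepsilon=0$, and the form is
$$\frac{(Z-vf)^2}{m}+(N+\vartheta)f^2-\frac{\mathcal Hz}{2}fZ+\frac{Z^2}L\Big[-\frac54+\frac\mu4+\frac{h(4-\mu)}{16}\Big].$$
It is positive for $Z=0$ and $f\ne0$. For $Z\neq0$ we use $|\mathcal HzfZ|/2\le\lambda f^2+hnZ^2/(16\lambda)$, valid for any $\lambda>0$.

If $v=\vartheta=0$, take $\lambda=L$. The form is then at least
$$3mf^2+\frac{Z^2}{L}\Big[\frac Lm-\frac54+\frac\mu4+\frac{h(4-m)}{16}\Big]>0 .$$

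On the intervals of (b), take $\lambda=N-3$. Cauchy–Schwarz gives $(Z-vf)^2/m+2f^2\ge Z^2/(m+\frac1{16})$. It therefore suffices that
$$\Big(\frac{L}{m+1/16}-\frac54\Big)+\frac\mu4+\frac h{16}\Big(4-\mu-\frac{Ln}\lambda\Big)>0. \tag{4.6}$$
The last parenthesis is non-negative, because $L/\lambda\le1$ for $m\ge1$ and $L/\lambda\le5/2$ for $m<1$. The first is positive except possibly when $L=5$ and $m>3$, where it is at least $-1/52$.

In that remaining case $\lambda>2L$, so the last parenthesis is at least $(4-\mu)/2$. Also $a^2V<2$, so $\mu+3h>1$. The last two terms of (4.6) then sum to at least $\mu/4+h(4-\mu)/32>1/32$, and (4.6) follows.

*The case $\ell=1$*

The constraint is $Z=0$, and $P$ drops out. We are left with
$$\mathcal L=2\Pi f'-\Pi^2+\mathcal Mf^2+Q_0^2/m ,$$
which is strictly concave for $\mu>0$. For (a), the trial value $\Pi=z'f/z$ gives $I\ge\int3mf^2$. For (b), the trial value $\Pi=\mathcal Hf$ gives $I\ge\int(3+3n+a^2V_{\phi\phi})f^2$. Both are positive, and Theorem 2 is proved. ∎

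*Relation to known solutions*

Lavrelashvili and Lehners [11] construct axionic wineglasses for cosine potentials with $V_{\max}=1$ and $V_{\phi\phi}\ge-1/72$. For $V_{\min}=0,-0.1,-1$, all their tabulated charges obey $q|V|<2$. Their rim data also give $a^2|V_\phi|<\frac12$ beyond the barrier.

The main condition left is $\mu>0$. It holds at any stem, where $\mathcal H'=\mu-1\ge0$. Since $(a^4\mu)'=-a^6V_\phi\phi'$, it only has to be tested where $\phi$ crosses the top of the barrier. That value is not among the tabulated data, and we have not computed it.

### 4.2 Adding the thermal bath

Theorem 2 does not extend to radiation. Take one radiation fluid, constant $a$ and $z$, and $n=m-1$. This solves (2.1) with the constant potential $a^2V=2-m/2$, and has $\mu=1$.

Solutions of (2.3) are then combinations of exponentials $e^{\omega\eta}$. The product of the two values of $\omega^2$ is
$$(L+3)\left[c^2(L+n)-m\right].$$
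For $L=5$ and $c^2=1/3$ this is negative when $m>2$. Thus a periodic quadrupole exists for $2<m<4$, although $V>0$ and $\mu>0$.

What survives is a Jeans criterion, which needs no assumption on $V$ or $\mu$.

**Theorem 3.** *Let the fluids have constant $c_A^2\in[\frac14,1]$, and let $V$ be arbitrary. If $\ell(\ell+2)-3>J$ along the solution, the conclusion of Theorem 2(a) holds for that $\ell$, in the variables (A.1), (A.3).*

*Proof.* The Appendix shows that $\mathcal L$ is strictly concave in the momenta $(\hat\Pi,P_A)$. Choose $P_A=0$ and $\hat\Pi=z'\hat f/z$, so that $Q_0=0$ and $Q_A=Z_A$. Then (A.2) and (2.4) give
$$\mathcal L=\Big(\frac{z'}z\hat f^2\Big)'+N\hat f^2+\sum\frac{c_A^2Z_A^2}{m_A}-\frac1L\Big(\sum Z_A\Big)^2 .$$
The last two terms together are at least $(1-J/L)\sum c_A^2Z_A^2/m_A$. ∎

Since $J$ is largest at the narrowest stem, this covers all but finitely many harmonics of any such wormhole. For a modulus alone it covers every $\ell\ge2$ if $a_{\min}^4>q^2/5$, even when the scalar forms a thin wall. The static example shows that, for the quadrupole with radiation, the bound $J<5$ cannot be relaxed beyond $J=6$.

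## 5. Conclusions

The instanton of [2] and its multiple covers have no inhomogeneous negative or zero mode anywhere in the first order domain. They are also isolated from inhomogeneous instantons at the non-linear level. For a general mixture, the condition is that the harmonic mean $m/J$ of the squared sound speeds exceed $1/5$.

With a scalar potential, Theorems 2 and 3 give explicit conditions on the background under which the coupled metric and matter fluctuations have a kinetic term of the right sign and a positive action. Under the conditions of Theorem 2(b), a complete axionic wineglass is stable in every inhomogeneous sector.

This answers only part of the problem raised in [10, 13]. We have not treated the homogeneous modes, fluids with vorticity, or wormholes supported by coherent gauge fields. The lowest harmonics also remain open when the hypotheses of both Theorems 2 and 3 fail.

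## Appendix

We derive the changes of variables used in Section 4. Given functions $y_A(\eta)$, define
$$\sigma=\sum y_AP_A,\qquad \hat P_A=P_A-\sigma,\qquad \hat W=\sum m_A\hat P_A,\qquad S=\sum m_A\hat P_A^2,$$
$$e=L\sigma-3\hat W,\qquad T=L\sigma^2+3S .$$
For $\kappa=0$ or $1$, set
$$f=\hat f+z\sigma,\qquad \Pi=\hat\Pi+z'\sigma,\qquad Q_A=Z_A-y_AQ_0+\kappa\mathcal H\,(3m_A\hat P_A+y_Ae). \tag{A.1}$$
Note that $Q_0=z'\hat f-z\hat\Pi$, and that the last parenthesis is $\frac12\partial T/\partial P_A$.

Let a dot denote the $\eta$ derivative at fixed $P_A$. We drop the total derivative of $2z\sigma\hat\Pi+zz'\sigma^2+\kappa\mathcal HT$, a quantity that vanishes at a rim. Then
$$
\begin{aligned}
2\Pi f'+2\sum P_AQ_A'={}&2\hat\Pi\hat f'+2\sum P_AZ_A'+2z'\sigma\hat\Pi+z'^2\sigma^2\\
&-2z''\sigma\hat f-zz''\sigma^2-2\dot\sigma Q_0+\kappa(\mathcal HT)^{\textstyle\cdot}.
\end{aligned}
$$
By (2.4),
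$$
\begin{aligned}
-\Pi^2+\mathcal Mf^2-6zfW+3n\sum m_AP_A^2={}&-\hat\Pi^2-2z'\sigma\hat\Pi-z'^2\sigma^2+\mathcal M\hat f^2\\
&+2z''\sigma\hat f+zz''\sigma^2+2ze\hat f+nT .
\end{aligned}
$$
Adding these gives
$$
\begin{aligned}
\mathcal L={}&2\hat\Pi\hat f'+2\sum P_AZ_A'-\hat\Pi^2+\mathcal M\hat f^2+2ze\hat f+nT-M\\
&-2\dot\sigma Q_0+\kappa(\mathcal HT)^{\textstyle\cdot}+\sum\frac{c_A^2Q_A^2}{m_A}-\frac{(Q+Q_0)^2}L .
\end{aligned}\tag{A.2}
$$
For one modulus with $y=1$ and $\kappa=0$, we have $e=LP$ and $T=LP^2$, and this is (4.2).

For Theorem 3, take
$$\kappa=1,\qquad y_A=\frac{m_A}{c_A^2(L+J)} . \tag{A.3}$$
Then $L\sigma=\sum m_A\hat P_A/c_A^2$. Differentiating this relation and the definition of $T$ gives
$$\dot\sigma=-\mathcal H\,\frac{L\sigma+3\hat W}{L+J},\qquad \dot T=2\dot\sigma e-3\mathcal H\sum(1+3c_A^2)m_A\hat P_A^2 .$$

To extract the part of (A.2) quadratic in the momenta, set $\hat f=Z_A=0$ and write $\Xi=Q_0-\mathcal He$. Then
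$$Q_A=3\mathcal Hm_A\hat P_A-y_A\Xi,\qquad Q+Q_0=\frac{L\,\Xi}{L+J}+L\mathcal H\sigma .$$
We also have $\mathcal H'+n=\mathcal H^2+m-1$. The terms in $\mathcal H\Xi$ cancel by the formula for $\dot\sigma$. The terms in $\mathcal H^2$ sum to $\mathcal H^2(T-3S-L\sigma^2)=0$. What remains is
$$-\hat\Pi^2-\frac{L-J}{(L+J)^2}\,\Xi^2-G,\qquad G=M-(m-1)T .$$
Expanding $P_A=\hat P_A+\sigma$, we find
$$G=k^2S+L\sigma^2+(L\sigma-\hat W)^2-(L\sigma-2\hat W)^2 .$$
For $\frac14\le c_A^2\le1$ we have $(c_A^{-2}-2)^2\le c_A^{-2}$. By Cauchy–Schwarz,
$$(L\sigma-2\hat W)^2=\Big(\sum m_A(c_A^{-2}-2)\hat P_A\Big)^2\le JS .$$
If $J<L$, it follows that $G\ge3S+L\sigma^2$, which is positive definite in the $P_A$. Hence $\mathcal L$ is strictly concave in the momenta, whatever the size of $\phi'$.
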